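\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Ai}{\mathsf{Ai}}
\newcommand{\Bi}{\mathsf{Bi}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A quantization rule for all the bound states\\ of a sharply broken $\delta$-interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

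\begin{abstract}
We describe the whole discrete spectrum of the Laplacian with an attractive $\delta$-interaction on a broken line of small half-angle $\theta$. The eigenvalues are exactly the solutions of one quantization rule, which is smooth down to $\theta=0$ and holds from the ground state up to the essential spectrum. We deduce a two-term formula for the number of bound states, the asymptotics of the angles at which new bound states appear, and complete expansions of the eigenvalues.
\end{abstract}

\section{Motivation and results}

\subsection{Motivation}

\subsubsection{Why return to the broken $\delta$-interaction?}
Two half-lines meeting at an angle $2\theta<\pi$ form one of the simplest leaky graphs (see the survey~\cite{Exner08}). This graph always has bound states~\cite{EI01,EN03}, and only finitely many~\cite{KP18}. There is exactly one when $\theta\geq\frac\pi4$~\cite{BKP25}, and the weak bending limit is studied in~\cite{EK15}. Benhellal, K\"orner and Pankrashkin~\cite{BKP25} have shown that these eigenvalues, and their number, govern strong $\delta$-interactions on closed curves with corners.

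When $\theta\to0$, Exner and N\v{e}mcov\'a~\cite{EN03} bounded the number of eigenvalues from below by a multiple of $1/\theta$. The sharpest results that we know in this regime are due to Duch\^ene and Raymond~\cite{DR}. They obtained the leading term of the counting function, at a distance at least of order $\theta$ from the essential spectrum, and two terms for each of the first eigenvalues. For a fixed angle, Lyalinov~\cite{Ly20,Ly22,Ly23} has studied the eigenfunctions by means of Kontorovich--Lebedev integrals and functional difference equations.

Much more is known about the Robin Laplacian in a sector. Its eigenfunctions are Ursell's edge waves, so that all the eigenvalues and all the critical angles are explicit (see~\cite{Pa26} and the references there). No such formulas are known for the $\delta$-interaction. The purpose of this paper is to give a substitute for them when the angle is small.

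\subsubsection{Definition of the main operator}
For $\theta\in(0,\frac\pi2)$ let $\Sigma_\theta=\{(|s|\cos\theta,s\sin\theta):s\in\R\}$, and let $\mathcal H_\theta=-\Delta-\delta_{\Sigma_\theta}$ be the self-adjoint operator with quadratic form
\[
\mathcal Q_\theta(\psi)=\int_{\R^2}|\nabla\psi|^2-\int_{\Sigma_\theta}|\psi|^2,\qquad\psi\in H^1(\R^2).
\]
A coupling constant $\alpha>0$ would only multiply the spectrum by $\alpha^2$. The essential spectrum of $\mathcal H_\theta$ is $[-\frac14,+\infty)$, see~\cite{EI01}.

\begin{notation}
We write $E_1(\theta)\leq E_2(\theta)\leq\dots$ for the eigenvalues of $\mathcal H_\theta$ below $-\frac14$, and $\mathcal N(\theta)$ for their number. The normalization of~\cite{DR} is $h=\tan\theta$ and $\lambda_n(h)=E_n(\theta)/(1+h^2)$. The zeros of the Airy function $\Ai$ are $-z_1>-z_2>\dots$
\end{notation}

Let $\mu_1(x)$ be the lowest eigenvalue of $-\partial_y^2-\delta_{-x}-\delta_x$ on $L^2(\R)$. It is proved in~\cite{DR} that, if $C(h)\geq M_0h$ with $M_0$ large and $C(h)\to C_0$, then
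\begin{equation}\label{DR1}
\#\Big\{n:\lambda_n(h)\leq-\tfrac14-C(h)\Big\}\underset{h\to0}{\sim}\frac1{\pi h}\int_0^{+\infty}\sqrt{\big(-\tfrac14-C_0-\mu_1(x)\big)_+}\dx x,
\end{equation}
and that, for fixed $n$,
\begin{equation}\label{DR2}
\lambda_n(h)=-1+2^{2/3}z_nh^{2/3}+O(h).
\end{equation}

\subsection{Main results and organization of the paper}
We begin with a statement which holds at every angle.

\begin{proposition}\label{simple}
For all $\theta\in(0,\frac\pi2)$, the eigenvalues $E_n(\theta)$ are simple and lie in $(-1,-\frac14)$.
\end{proposition}

\begin{notation}
We parametrize the interval $[-1,-\frac14]$ by $k\in[0,\frac\pi3]$ and set
\[
\kappa=\frac1{\cos k},\qquad\en(k)=-\frac{\kappa^2}4,\qquad m(t)=\kappa\cosh t-1,\qquad p=\operatorname{arcosh}(2\cos k).
\]
Thus $k=0$ is the threshold of the essential spectrum, and $m(\pm p)=1$. The action and the phase shift are
\begin{equation}\label{Seta}
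S(k)=-\frac12\int_0^p\log m(t)\dx t,\qquad
\eta(k)=\int_0^p\Big(\frac12+\frac t{\pi\sinh t}\Big)\frac{\mathrm dt}{\cosh t}.
\end{equation}
We also let $Z_0=(\frac32S)^{2/3}$ and $Z_1=\eta/\sqrt{Z_0}$. Throughout, ``smooth'' means $\mathcal C^\infty$ up to the boundary. Both $Z_0$ and $Z_1$ are smooth on $[0,\frac\pi3]$ (Lemma~\ref{action}).
\end{notation}

Here is our main result.

\begin{theorem}\label{quantization}
There exist $\theta_0>0$ and a real smooth function $Z$ on $[0,\theta_0]\times[0,\frac\pi3]$, with
\[
\partial_kZ<0,\qquad Z(\theta,k)=Z_0(k)+\theta Z_1(k)+O(\theta^2),
\]
such that the following holds for all $\theta\in(0,\theta_0]$ and all $n\geq1$. The eigenvalue $E_n(\theta)$ exists if and only if $z_n\theta^{2/3}<Z(\theta,0)$. In that case $E_n(\theta)=\en(k_n)$, where $k_n$ is the unique solution of
\begin{equation}\label{rule}
Z(\theta,k_n)=z_n\theta^{2/3}.
\end{equation}
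\end{theorem}

The first consequence concerns the number $\mathcal N(\theta,k)$ of eigenvalues strictly below $\en(k)$. Note that $\mathcal N(\theta,0)=\mathcal N(\theta)$.

\begin{theorem}\label{number}
There exist $\theta_0,C>0$ such that, for all $\theta\in(0,\theta_0]$ and $k\in[0,\frac\pi3]$,
\begin{equation}\label{count}
\mathcal N(\theta,k)=\left\lceil\frac{S(k)}{\pi\theta}+\frac{\eta(k)}\pi-\frac34+\varrho(\theta,k)\right\rceil
\quad\text{with}\quad|\varrho(\theta,k)|\leq\frac{C\theta}{\theta+S(k)}.
\end{equation}
Moreover, for $n$ large, the set of the $\theta\in(0,\frac\pi2)$ for which $E_n(\theta)$ exists is an interval $(0,\theta_n)$. The critical angle $\theta_n$ has a complete expansion in powers of $1/n$, and
\begin{equation}\label{critical}
\theta_n=\frac{S(0)}{\pi(n-\frac14)-\eta(0)}+O(n^{-3}).
\end{equation}
\end{theorem}

\begin{remark}
One has $\mu_1(x)=-\omega^2/4$, where $\omega\in(1,2]$ solves $(\omega-1)e^{\omega x}=1$. An integration by parts and the substitution $\omega=\kappa\cosh t$ give
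\[
\int_0^{+\infty}\sqrt{(\en(k)-\mu_1(x))_+}\dx x=S(k).
\]
So~\eqref{count} has the same leading term as~\eqref{DR1}. It reduces the remainder from $o(1/\theta)$ to $O(1)$, which is the optimal order for an integer-valued function. It also identifies this bounded remainder, and it requires no distance to the essential spectrum. Since $S(0)\approx1.3793$ and $\eta(0)\approx0.8331$, the total number of bound states is
\[
\mathcal N(\theta)=\Big\lceil\frac{c_0}\theta-c_1+O(\theta)\Big\rceil,\qquad c_0\approx0.439,\quad c_1\approx0.485.
\]
\end{remark}

The second consequence extends~\eqref{DR2} to all orders.

\begin{theorem}\label{lowlying}
For each $n\geq1$, $\lambda_n(h)$ has a complete asymptotic expansion in powers of $h^{1/3}$. With $\varepsilon_n=2^{2/3}z_nh^{2/3}$, we have
\[
\lambda_n(h)=-1+\varepsilon_n-\Big(1+\frac2\pi\Big)h-\frac23\varepsilon_n^2+\Big(\frac32+\frac{28}{9\pi}\Big)h\varepsilon_n+O(n^2h^2),
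\]
uniformly for $h$ small and $1\leq n\leq\mathcal N(\theta)$.
\end{theorem}

\begin{remark}
The function $\eta$ is the phase shift for the reflection at the tip of the half-line onto which $\Sigma_\theta$ collapses. It comes from a two-dimensional problem, which the Born--Oppenheimer potential $\mu_1$ does not describe. We do not give numerical values for $\theta_0$ and $C$.
\end{remark}

\paragraph{Philosophy of the proofs}
We replace the approximate dimensional reduction of~\cite{DR} by an exact one, based on the Kontorovich--Lebedev transform. The use of this transform for $\mathcal H_\theta$ is due to Lyalinov, and Proposition~\ref{reduction} should be seen as a variant of his reduction to a perturbed Mehler operator~\cite{Ly20,Ly22}; see also~\cite{Ex26} for $\delta'$-interactions. We show that the reduced equation has exactly one even solution of moderate growth, and that this solution is smooth down to $\theta=0$. It is square integrable exactly when a certain oscillatory integral in one variable vanishes.

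The phase of this integral comes from a function of Malyuzhinets (or double sine) type, which we build with a classical formula for first order difference equations, see~\cite{Ru97}. Its amplitude at $\theta=0$ is found by a Wiener--Hopf factorization, close to those of Kwa\'snicki~\cite{Kw11} and of Kaleta, Kwa\'snicki and Ma\l ecki~\cite{KKM13}. The second term of $\eta$ in~\eqref{Seta} is the phase shift that appears in~\cite{KKM13}. The integral is then reduced to an Airy function by the method of Chester, Friedman and Ursell~\cite{CFU57} and of Bleistein~\cite{Bl67}. At the threshold the phase is singular, and there we use the difference equation in place of integration by parts.

\paragraph{Organization of the paper}
Section~\ref{S2} solves the reduced equation for $\theta=0$. Section~\ref{S3} leads from $\mathcal H_\theta$ to the oscillatory integral and proves Proposition~\ref{simple}. Theorems~\ref{quantization}, \ref{number} and~\ref{lowlying} are proved in Section~\ref{S4}.

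\section{Collapsed angle}\label{S2}

\begin{notation}
The Fourier transform is $\hat f(t)=\int_\R e^{it\nu}f(\nu)\dx\nu$, and $\langle\xi\rangle=\sqrt{1+\xi^2}$. We denote by $\K$ the convolution with $(2\cosh\frac{\pi\nu}2)^{-1}$, that is, the Fourier multiplier $1/\cosh t$. For $\theta\in[0,\frac\pi2]$ we let
\[
V_\theta(\nu)=\frac{\cosh\pi\nu+\cosh(\pi-2\theta)\nu}{\cosh\pi\nu+1}.
\]
\end{notation}

We have $1\leq V_\theta\leq2$ and $V_0=2-\cosh^{-2}\frac{\pi\nu}2$. In Section~\ref{S3} the eigenvalue problem will be reduced to
\begin{equation}\label{E}
\kappa u=\K(V_\theta u),\qquad u\text{ even on }\R.
\end{equation}

\begin{proposition}\label{collapsed}
For $\theta=0$ and $k\in[0,\frac\pi3]$, equation~\eqref{E} has a real continuous solution such that
\[
u(\nu)=\frac{\sin(p\nu+\eta(k))}p+O(e^{-\nu}),\qquad\nu\to+\infty.
\]
For $p=0$ the first term means $\nu+\frac12+\frac1\pi$.
\end{proposition}

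\begin{proof}
Assume first that $p>0$, and put $c=\cosh p=2/\kappa$ and $\xi_0=\sinh p$. All the bounds below are uniform in $p$.

\emph{The Wiener--Hopf factor.} For $\Re z>0$ let
\[
\Omega(z)=(1+z)\exp\left(\frac z\pi\int_0^{+\infty}\frac{\log(1+c/\langle\xi\rangle)}{z^2+\xi^2}\dx\xi\right).
\]
The exponent is a Cauchy integral with density in $H^1(\R)$, and its real part is the Poisson integral of $\frac12\log(1+c/\langle\xi\rangle)$. Hence $\Omega$ is continuous in $(z,c)$ for $\Re z\geq0$, and there $|\Omega(z)|$ is comparable to $1+|z|$. Moreover $\Omega(\bar z)=\overline{\Omega(z)}$ and
\begin{equation}\label{WH}
\Omega(i\xi)\Omega(-i\xi)=\langle\xi\rangle(\langle\xi\rangle+c),\qquad\xi\in\R.
\end{equation}
The formula $\Omega(z)=\sqrt{1-z^2}(\sqrt{1-z^2}+c)/\Omega(-z)$ therefore extends $\Omega$ holomorphically to $\C\setminus(-\infty,-1]$, with $|\Omega(z)|\leq C(1+|z|)$.

Let us compute the argument of $\Omega(i\xi_0)$. We use the identities
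\[
\frac z\pi\int_0^{+\infty}\frac{\log(1+\xi^2)}{z^2+\xi^2}\dx\xi=\log(1+z),\qquad\frac z\pi\int_0^{+\infty}\frac{\mathrm d\xi}{z^2+\xi^2}=\frac12
\]
to replace the logarithm in $\Omega$ by $\log\frac{c+\langle\xi\rangle}{2c}$, which vanishes at $\xi_0$. With $\xi=\xi_0x$ and $Q=\langle\xi_0x\rangle/\langle\xi_0\rangle$, we find
\[
\arg\Omega(i\xi_0)=\frac12\arctan\xi_0+\frac1\pi\int_0^{+\infty}\log\Big(\frac{1+Q}2\Big)\frac{\mathrm dx}{x^2-1}.
\]
This tends to $0$ with $p$. Since $\partial_{\xi_0}Q=\xi_0(x^2-1)/(c^4Q)$, the derivative of the last term with respect to $\xi_0$ is
\[
\frac1{\pi c^2}\int_0^{+\infty}\frac{\mathrm d\xi}{\langle\xi\rangle(c+\langle\xi\rangle)}=\frac1{\pi c^2}\int_0^{+\infty}\frac{\mathrm dt}{\cosh p+\cosh t}=\frac p{\pi c^2\sinh p}.
\]
As $\mathrm d\xi_0=c\dx p$, we conclude that $\arg\Omega(i\xi_0)=\eta$.

\emph{The solution and its behavior at infinity.} Define a real even function $g$, and then $u$, by
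\[
\hat g(t)=\frac{\Omega(\cosh t)}{\cosh^2t+\xi_0^2}=\frac{\Omega(\cosh t)}{\cosh(t+p)\cosh(t-p)},\qquad u(\nu)=\cosh\Big(\frac{\pi\nu}2\Big)g(\nu).
\]
The function $\hat g$ is meromorphic for $|\Im t|<\pi$ and is $O(e^{-|\Re t|})$ at infinity. Its poles in the upper half of this strip are $\pm p+i\frac\pi2$, with residues $\mp\Omega(\pm i\xi_0)/\sinh2p$. Moving the contour in $g(\nu)=\frac1{2\pi}\int e^{it\nu}\hat g(t)\dx t$ to $\Im t=3$ gives
\begin{equation}\label{uas}
u(\nu)=\frac{|\Omega(i\xi_0)|}{\sinh2p}\sin(p\nu+\eta)+O(e^{-\nu}),\qquad\nu\geq0.
\end{equation}

\emph{The equation.} For $0\leq\pm\Im t\leq\frac\pi2$ we have $\Re(\mp i\sinh t)\geq0$, and we set
\[
Y(t)=\frac1c\left(\frac{\cosh t}{\Omega(\mp i\sinh t)}+\frac{\Omega(\mp i\sinh t)}{\cosh t+c}\right).
\]
By~\eqref{WH} the two definitions agree on $\R$, where
\begin{equation}\label{Yreal}
Y(t)=\frac{\Omega(i\sinh t)+\Omega(-i\sinh t)}{c(\cosh t+c)}.
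\end{equation}
So $Y$ is holomorphic for $|\Im t|<\frac\pi2$, and it is bounded and continuous on the closed strip. For real $t$,
\[
Y\big(t\pm i\tfrac\pi2\big)=\frac1c\left(\frac{\pm i\sinh t}{\Omega(\cosh t)}+\frac{\Omega(\cosh t)}{c\pm i\sinh t}\right),
\]
and the mean of these two values is $\hat g(t)$. The Poisson formula for the strip then reads $Y=(\pi\cosh)^{-1}*\hat g$ on $\R$. In other words, $Y$ is the Fourier transform of $g/\cosh\frac{\pi\nu}2=(2-V_0)u$.

On the other hand, $u$ is the limit in $\mathcal S'(\R)$ of $\cosh(\sigma\nu)g$ as $\sigma\uparrow\frac\pi2$, and for real $t$ we have $|\hat g(t\pm i\sigma)|\leq C\cosh t/|\cosh^2t-c^2|$. By dominated convergence and~\eqref{Yreal},
\[
\Big(1-\frac c{\cosh t}\Big)\hat u=\Big(1-\frac c{\cosh t}\Big)\frac{\Omega(i\sinh t)+\Omega(-i\sinh t)}{2(c^2-\cosh^2t)}=-\frac{cY(t)}{2\cosh t}.
\]
Thus $u-c\K u=-\frac c2\K((2-V_0)u)$, which is~\eqref{E}.

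It remains to divide $u$ by $p|\Omega(i\xi_0)|/\sinh2p$. When $p\to0$, this factor has a positive limit, $g$ converges pointwise, and $|u|\leq C\langle\nu\rangle$ by~\eqref{uas}. So~\eqref{E} and~\eqref{uas} pass to the limit, which gives the case $p=0$.
\end{proof}

We shall also need the following properties of the functions~\eqref{Seta}.

\begin{lemma}\label{action}
The functions $Z_0$ and $Z_1$ are smooth on $[0,\frac\pi3]$, with $Z_0'<0$ and $Z_1>0$. With $\gamma_1=\frac12+\frac1\pi$ and $\gamma_3=\frac1{12}+\frac2{9\pi}$, we have
\[
Z_0=2^{-2/3}p^2+O(p^6),\qquad Z_1=2^{1/3}(\gamma_1-\gamma_3p^2)+O(p^4).
\]
\end{lemma}

\begin{proof}
The function $S$ is continuous, and positive for $k<\frac\pi3$. Since $m(p)=1$ and $\partial_k\log m=\tan k+\frac{\sin k}{\cosh t-\cos k}$, we get, for $0<k<\frac\pi3$,
\[
S'(k)=-\frac p2\tan k-\frac\pi2+\arctan\frac{\tan(k/2)}{\tanh(p/2)}.
\]
The right-hand side is smooth and negative on $[0,\frac\pi3)$. This proves the first assertion away from $\frac\pi3$. Near $\frac\pi3$, $p^2$ is an analytic function of $k$ with negative derivative, while $S$ and $\eta$ are odd analytic functions of $p$. For $|t|\leq p$,
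\[
\log m(t)=\log\Big(\frac{2\cosh t}{\cosh p}-1\Big)=(t^2-p^2)\Big(1+\frac{p^2-5t^2}{12}\Big)+O(p^6).
\]
Integrating, we find $S=\frac13p^3+O(p^7)$. Likewise $\eta=\gamma_1p-\gamma_3p^3+O(p^5)$, and the lemma follows.
\end{proof}

\section{Spectral reductions}\label{S3}

\subsection{Exact dimensional reduction}
We use three known facts. The first is the Birman--Schwinger principle (\cite{BEKS94}, see also~\cite{EI01}). For $\varkappa>0$ it states that $\dim\ker(\mathcal H_\theta+\varkappa^2)=\dim\ker(1-\mathcal R_\varkappa)$, where $\mathcal R_\varkappa$ is the bounded operator on $L^2(\Sigma_\theta)$ with kernel $\frac1{2\pi}K_0(\varkappa|\mathbf x-\mathbf y|)$. The other two are identities for the Macdonald function~\cite[6.794.1 and 6.576.4]{GR}. For $x,y>0$, $0<\varphi\leq\pi$ and real $\nu,\nu'$,
\begin{align}
\int_0^{+\infty}K_{i\nu}(x)K_{i\nu}(y)\cosh\big((\pi-\varphi)\nu\big)\dx\nu&=\frac\pi2K_0\Big(\sqrt{x^2+y^2-2xy\cos\varphi}\Big),\label{KL1}\\
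\int_0^{+\infty}K_{i\nu}(x)K_{i\nu'}(x)\dx x&=\frac{\pi^2}{2(\cosh\pi\nu+\cosh\pi\nu')}.\label{KL2}
\end{align}
The first integral converges absolutely, locally uniformly in $(x,y)$.

\begin{proposition}\label{reduction}
Let $\theta\in(0,\frac\pi2)$ and $\kappa>1$. The multiplicity of $-\kappa^2/4$ as an eigenvalue of $\mathcal H_\theta$ is the dimension of the space of solutions of~\eqref{E} in $L^2(\R)$. It is zero if $\kappa\geq2$. Moreover $\mathcal N(\theta)$ is non-increasing.
\end{proposition}

\begin{proof}
By dilation, $\mathcal R_\varkappa$ is unitarily equivalent to $\varkappa^{-1}\mathcal R_1$, so the multiplicity is $\dim\ker(2\mathcal R_1-\kappa)$. The symmetry which exchanges the two half-lines splits $2\mathcal R_1$ into the operators $\mathcal B_\pm$ on $L^2(\R_+)$ with kernels
\[
\frac1\pi\Big(K_0(|x-y|)\pm K_0\big(\sqrt{x^2+y^2-2xy\cos2\theta}\big)\Big).
\]
Let $w_\pm(\nu)=\cosh\pi\nu\pm\cosh(\pi-2\theta)\nu\geq0$ and
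\[
U_\pm f(\nu)=\frac{\sqrt{2w_\pm(\nu)}}\pi\int_0^{+\infty}K_{i\nu}(x)f(x)\dx x,\qquad\nu>0.
\]
For $f\in\mathcal C_c(0,+\infty)$, integrate~\eqref{KL1} against $f(x)\overline{f(y)}$. We use the result for $\varphi=2\theta$ and in the limit $\varphi\to0$, where the convergence is monotone on the left and dominated on the right. This gives $\langle\mathcal B_\pm f,f\rangle=\|U_\pm f\|^2$. Hence $U_\pm$ is bounded and $\mathcal B_\pm=U_\pm^*U_\pm$. Its non-zero eigenvalues are those of $U_\pm U_\pm^*$, with the same multiplicities. By~\eqref{KL2}, the kernel of $U_\pm U_\pm^*$ is
\[
\frac{\sqrt{w_\pm(\nu)w_\pm(\nu')}}{\cosh\pi\nu+\cosh\pi\nu'}.
\]
If even functions are identified with functions on $\R_+$, the kernel of $\K$ is
\[
\frac1{2\cosh\frac{\pi(\nu-\nu')}2}+\frac1{2\cosh\frac{\pi(\nu+\nu')}2}=\frac{2\cosh\frac{\pi\nu}2\cosh\frac{\pi\nu'}2}{\cosh\pi\nu+\cosh\pi\nu'}.
\]
Therefore $U_\pm U_\pm^*=\sqrt{V^\pm}\,\K\sqrt{V^\pm}$ on even functions, with $V^\pm=w_\pm/(\cosh\pi\nu+1)$. Since $V^-\leq1$ and $0\leq\K\leq1$, the operator $\mathcal B_-$ has no spectrum above $1$. Since $V^+=V_\theta$, the first assertion follows. The second holds because $V_\theta\leq2$ and $\|\K f\|<\|f\|$ for $f\neq0$.

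Finally, $\mathcal N(\theta)$ is the number of eigenvalues above $1$ of $\K^{1/2}V_\theta\K^{1/2}$ on even functions. This operator is a compact perturbation of $\K$ and is non-increasing in $\theta$, so the min-max principle gives the last assertion.
\end{proof}

\subsection{The even solution}
For $\beta\in[\frac75,\frac32]$, let $\X_\beta$ be the space of even functions with norm $\|e^{-\beta|\nu|}f\|_{L^2(\R)}$. As $\beta<\frac\pi2$, the operator $\K$ is bounded on $\X_\beta$.

\begin{proposition}\label{even}
For $(\theta,k)\in[0,\frac\pi2]\times[0,\frac\pi3]$, the solutions of~\eqref{E} in $\X_{3/2}$ form a space of dimension one. This space has a real generator $u_{\theta,k}(\nu)$ which is smooth in $(\nu,\theta,k)$ and all of whose derivatives are $O(e^{3|\nu|/2})$, uniformly in $(\theta,k)$.
\end{proposition}

\begin{proof}
We write~\eqref{E} as
\begin{equation}\label{E'}
(\kappa-\tfrac32\K)u=\K\big((V_\theta-\tfrac32)u\big),\qquad\text{where }|V_\theta-\tfrac32|\leq\tfrac12.
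\end{equation}
The symbol of $\kappa-\frac32\K$ is $P(t)/\cosh t$, with $P(t)=\kappa\cosh t-\frac32$. The zeros of $P$ in $|\Im t|\leq\frac32$ are $\pm t_0$, where $\cosh t_0=\frac32\cos k$. Here $t_0^2$ is real and smooth in $k$, and $|\Im t_0|<1$.

Let us find the kernel of $\kappa-\frac32\K$. A multiplier which is bounded and holomorphic on $|\Im t|\leq\frac32$ acts consistently on $e^{\beta\nu}L^2$ and on $e^{-\beta\nu}L^2$, hence on their sum $e^{\beta|\nu|}L^2$. Up to an invertible multiplier of this kind, $P(t)/\cosh t$ equals $(t^2-t_0^2)/(t^2+4)$. So the kernel consists of the solutions of $f''+t_0^2f=0$. In $\X_\beta$ it is spanned by $\cos(t_0\nu)$.

Next we construct a right inverse. Since $\cos\beta<\frac14$ and $1\leq\kappa\leq2$, the quantity
\[
|P(t\pm i\beta)|^2=\kappa^2(\cosh^2t-\sin^2\beta)-3\kappa\cos\beta\cosh t+\tfrac94,\qquad t\in\R,
\]
is minimal at $t=0$. Thus $|P(t\pm i\beta)|\geq\frac32-\kappa\cos\beta\geq1$. The multiplier $1/P$ on the line $\Im t=\pm\beta$ therefore defines an operator $\mathcal L_\pm$ of norm at most $1$ on $e^{\pm\beta\nu}L^2$. It depends smoothly on $k$. Its convolution kernel is real and, by Cauchy's theorem, independent of $\beta$. The operator
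\[
\mathcal Lf=\mathcal L_+(\mathbf 1_{\R_+}f)+\mathcal L_-(\mathbf 1_{\R_-}f)
\]
acts on $\X_\beta$ with norm at most $\sqrt2$, and $(\kappa-\frac32\K)\mathcal L=\K$.

Let $\mathcal M=\mathcal L\circ(V_\theta-\frac32)$, so that $\|\mathcal M\|\leq1/\sqrt2$ on every $\X_\beta$. Equation~\eqref{E'} says that $u-\mathcal Mu$ is in the kernel of $\kappa-\frac32\K$. Its solutions are thus the multiples of
\[
u_{\theta,k}=(1-\mathcal M)^{-1}\cos(t_0\,\cdot).
\]

We turn to the regularity. We have $|\partial_\theta^jV_\theta|\leq C_j\langle\nu\rangle^j$, so $\mathcal M$ is a smooth function of $(\theta,k)$ as an operator from $\X_\beta$ to $\X_{\beta'}$ whenever $\beta<\beta'$. The operator $\mathcal J=(1-\mathcal M)^{-1}$ is uniformly bounded on each $\X_\beta$, and for two values of the parameters $\mathcal J_1-\mathcal J_2=\mathcal J_1(\mathcal M_1-\mathcal M_2)\mathcal J_2$. Inserting intermediate weights, we see that $\mathcal J:\X_\beta\to\X_{\beta'}$ is continuous, then differentiable with $\partial\mathcal J=\mathcal J(\partial\mathcal M)\mathcal J$, and then smooth by induction. Hence $u_{\theta,k}$ is smooth with values in $\X_\beta$ for $\beta>\frac75$. The pointwise bounds follow from~\eqref{E} and the Cauchy--Schwarz inequality, the $\nu$-derivatives falling on the kernel of $\K$.
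\end{proof}

Propositions~\ref{reduction} and~\ref{even} together prove Proposition~\ref{simple}. They also show that, for $0<k<\frac\pi3$, the number $\en(k)$ is an eigenvalue if and only if $u_{\theta,k}\in L^2(\R)$.

\subsection{Reduction to an oscillatory integral}
From now on $0\leq\theta\leq\theta_0\leq\frac1{100}$, and $\theta_0$ will be decreased when needed. For $\nu\geq0$ we have
\begin{equation}\label{Vas}
V_\theta(\nu)=1+\frac{e^{-2\theta\nu}-2e^{-\pi\nu}+e^{-2(\pi-\theta)\nu}}{(1+e^{-\pi\nu})^2},
\end{equation}
which suggests a comparison with the potential $1+e^{-2\theta\nu}$.

\begin{notation}
Fix a real smooth function $\chi$ equal to $0$ on $\R_-$ and to $1$ on $[1,+\infty)$. With $u=u_{\theta,k}$, we let
\[
v=\kappa^{-1}\K(\chi V_\theta u),\qquad r=\chi V_\theta u-(1+e^{-2\theta\nu})v,\qquad a(t)=\hat r(t-i\theta).
\]
\end{notation}

\begin{lemma}\label{amplitude}
The function $\hat r$ is holomorphic for $|\Im t|<1.55$, and $\hat v$ is holomorphic for $\frac32<\Im t<\frac\pi2$. Both decrease rapidly on closed substrips, and
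\begin{equation}\label{vdiff}
m(t)\hat v(t)-\hat v(t+2i\theta)=\hat r(t),\qquad\tfrac32<\Im t<1.55.
\end{equation}
The map $(\theta,k)\mapsto a$ is smooth from $[0,\theta_0]\times[0,\frac\pi3]$ to $\mathcal S(\R)$, and $a(-t)=\overline{a(t)}$. For $\theta=0$, there is a real number $b(k)\neq0$ such that
\begin{equation}\label{ap}
a(\pm p)=b(k)e^{\mp i\eta(k)}.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{even}, we have $v=O(e^{\pi\nu/2})$ for $\nu\leq0$, and
\begin{equation}\label{u-v}
u-v=\kappa^{-1}\K\big((1-\chi)V_\theta u\big)=O(e^{-\pi\nu/2})\quad\text{for }\nu\geq0.
\end{equation}
The same bounds hold for all derivatives in $(\nu,\theta,k)$. For $\nu\leq0$ we have $r=-(1+e^{-2\theta\nu})v$, and for $\nu\geq1$,
\[
r=(V_\theta-1-e^{-2\theta\nu})u+(1+e^{-2\theta\nu})(u-v).
\]
In view of~\eqref{Vas} and of $\frac\pi2-2\theta>1.55$, the real function $r$ and all its derivatives in $(\nu,\theta,k)$ are uniformly $O(e^{-1.55|\nu|})$. This gives the assertions on holomorphy, decay, smoothness and symmetry. The Fourier transform of $\chi V_\theta u$ is $\kappa\cosh t\;\hat v(t)$, whence~\eqref{vdiff}.

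Let $\theta=0$. By uniqueness, $u$ is the solution of Proposition~\ref{collapsed} multiplied by a real constant $b_0\neq0$. Hence, if $p>0$,
\[
\hat v(t)-\frac{b_0}{2p}\Big(\frac{e^{i\eta}}{t+p}-\frac{e^{-i\eta}}{t-p}\Big)
\]
extends holomorphically to $-1<\Im t<\frac\pi2$. Since $a=\hat r=\kappa(\cosh t-\cosh p)\hat v$, we obtain~\eqref{ap} with $b=-b_0\kappa\sinh(p)/(2p)$. If $p=0$, then $\hat v(t)=-b_0t^{-2}+O(t^{-1})$ near $0$, and $a(0)=-b_0\kappa/2$.
\end{proof}

We now solve the homogeneous equation dual to~\eqref{vdiff}. As $m(t)=2\kappa\sinh\frac{t+ik}2\sinh\frac{t-ik}2$, we can write
\[
m(t)=(t^2+k^2)e^{\ell(t)},
\]
where $\ell$ is holomorphic for $|\Im t|<5$, even, real on $\R$ and smooth in $k$. For $|\Im t|\leq2$, all the derivatives of $\ell$ in $(t,k)$ are polynomially bounded, and $\Re\ell(t)=|\Re t|+O(\log(2+|t|))$.

\begin{notation}
We let
\[
\ell_\theta(t)=\frac\pi4\int_\R\frac{\ell(t+\theta y)}{\cosh^2(\pi y/2)}\dx y,
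\]
so that $\ell_0=\ell$. For $\theta>0$ we define
\[
G(t)=\frac{\Gamma\big(\frac12+\frac{k+it}{2\theta}\big)}{\Gamma\big(\frac12+\frac{k-it}{2\theta}\big)}\exp\left(\frac{it}\theta\log(2\theta)+\frac i{2\theta}\int_0^t\ell_\theta\right),\qquad F(\theta,k)=\int_\R G(t)a(t)\dx t.
\]
\end{notation}

On the real line $|G|=1$ and $G(-t)=\overline{G(t)}$, so $F$ is real. The poles of $G$ are the points $i(k+(2j+1)\theta)$ with $j=0,1,\dots$, and its zeros are the opposite points.

\begin{lemma}\label{lemG}
We have
\begin{equation}\label{Gdiff}
G(t-i\theta)=m(t)G(t+i\theta).
\end{equation}
For fixed $\theta$, the function $G$ is polynomially bounded at infinity in $0\leq\Im t\leq2$. There is $C$ independent of $(\theta,k)$ such that
\begin{equation}\label{Gbound}
|G(t-i\sigma)|\leq C\cosh t,\qquad t\in\R,\quad0\leq\sigma\leq2\theta.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in\R$ and $0<\tau<1$, a shift of contour in the definition of $\ell_\theta$ gives
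\[
\frac12\int_{-\tau}^\tau\ell_\theta(t+i\theta\sigma)\dx\sigma=\int_\R\ell(t+\theta y)\frac{\sin\pi\tau}{2(\cosh\pi y+\cos\pi\tau)}\dx y.
\]
The last kernel is an approximate identity as $\tau\to1$, so $\int_{t-i\theta}^{t+i\theta}\ell_\theta=2i\theta\ell(t)$. Thus the exponential contributes the factor $4\theta^2e^{\ell(t)}$ to $G(t-i\theta)/G(t+i\theta)$. The Gamma functions contribute $(t^2+k^2)/(4\theta^2)$. This proves~\eqref{Gdiff}.

For fixed $\theta$, Stirling's formula and the behavior of $\Re\ell$ give
\[
\log|G(t+i\sigma)|=-\frac{\sigma|t|}{2\theta}+O(\log|t|),\qquad t\to\pm\infty,\quad|\sigma|\leq2.
\]
This proves the second assertion. It also shows that $G/\cosh$, which is holomorphic in $-2\theta\leq\Im t\leq0$, is polynomially bounded there. On the two boundary lines we have $|G(t)|=1$ and $|G(t-2i\theta)|=|m(t-i\theta)|\leq3\cosh t$. The Phragm\'en--Lindel\"of principle gives~\eqref{Gbound}.
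\end{proof}

\begin{proposition}\label{jost}
Let $0<\theta\leq\theta_0$ and $0<k<\frac\pi3$. Then $\en(k)$ is an eigenvalue of $\mathcal H_\theta$ if and only if $F(\theta,k)=0$.
\end{proposition}

\begin{proof}
Repeated use of~\eqref{vdiff} extends $\hat v$ meromorphically to $-k<\Im t<\frac\pi2$. Both $\hat v$ and $m\hat v$ decrease rapidly at infinity on closed substrips of $-k<\Im t<1.55$. The only zero of $m$ in this region is $ik$, and it is simple. So the poles of $\hat v$ are among the points $ik-2ij\theta$, $j\geq0$. The pole at $ik$ is at most simple, and if it is absent then so are all the others.

If $u\in L^2$, then $v\in L^2$, and $v=O(e^{\pi\nu/2})$ on $\R_-$. Hence $\hat v$ is holomorphic for $0<\Im t<\frac\pi2$, and in particular at $ik$. Conversely, if $\hat v$ is holomorphic at $ik$, Fourier inversion along $\Im t=-k/2$ gives $v=O(e^{-k\nu/2})$, and $u\in L^2$ by~\eqref{u-v}. So $\en(k)$ is an eigenvalue if and only if $\operatorname{Res}_{ik}\hat v=0$.

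Take $0<\epsilon<\min(k,\theta)$. The function $G(t+i\theta)$ is holomorphic for $\Im t<k$. By Lemma~\ref{lemG} we may shift the contour:
\[
F=\int_{\Im t=-\theta}G(t+i\theta)\hat r(t)\dx t=\int_{\Im t=k-\epsilon}G(t+i\theta)\hat r(t)\dx t.
\]
Let $H(t)=G(t-i\theta)\hat v(t)=G(t+i\theta)m(t)\hat v(t)$. By~\eqref{vdiff}, the last integrand equals $H(t)-H(t+2i\theta)$. In the strip $k-\epsilon\leq\Im t\leq k-\epsilon+2\theta$, the function $H$ decreases rapidly and its only possible pole is $ik$. Therefore
\[
F=2\pi i\,G(ik-i\theta)\operatorname{Res}_{ik}\hat v.
\]
At $ik-i\theta$ the quotient of Gamma functions equals $1/\Gamma(k/\theta)\neq0$, which ends the proof.
\end{proof}

\section{Asymptotics in dimension one}\label{S4}
In this section all the estimates are uniform in $k\in[0,\frac\pi3]$.

\subsection{The quantization rule}

\subsubsection{Localization near the critical points}
Let
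\[
\phi(t,k)=\frac12\int_0^t\log m(t')\dx t'.
\]
Stirling's formula can be written $\log\Gamma(\frac12+z)=z\log z-z+\frac12\log2\pi+\omega(1/z)$. The remainder $\omega$ has an asymptotic power series at $0$, without constant term, in a sector larger than the right half-plane. Hence $\omega$ is smooth on the closed right half-plane and $\omega(0)=0$. Moreover,
\[
(k+it)\log(k+it)-(k-it)\log(k-it)-2it=i\int_0^t\log(k^2+t'^2)\dx t'.
\]
For real $t$ and $(t,k)\neq(0,0)$, it follows that $\phi$ is smooth and that
\begin{equation}\label{WKB}
G=e^{i\phi/\theta}G_1,\qquad G_1=\exp\left(\omega\Big(\frac{2\theta}{k+it}\Big)-\omega\Big(\frac{2\theta}{k-it}\Big)+\frac i{2\theta}\int_0^t(\ell_\theta-\ell)\right).
\end{equation}
The function $\ell_\theta$ is smooth and even in $\theta$. So, for $(t,k)\neq(0,0)$, the factor $G_1$ is smooth down to $\theta=0$, where it equals $1$.

The critical points of $\phi$ are given by $m=1$, that is $t=\pm p$. The next lemma discards the rest of the line, including the point $t=0$ where $\phi$ is singular at the threshold.

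\begin{lemma}\label{nonstat}
Let $\delta>0$, and let $f=f_{\theta,k}$ be a bounded family in $\mathcal S(\R)$ which vanishes where $|m-1|<\delta$. Then $\int_\R Gf\dx t=O(\theta^\infty)$.
\end{lemma}

\begin{proof}
Let $g=f/(1-m)$. For each $j$, the family $g^{(j)}\cosh$ is bounded in $\mathcal S(\R)$. Fix $N$ and set
\[
\tilde g(t,\sigma)=\sum_{j=0}^Ng^{(j)}(t)\frac{(-i\sigma)^j}{j!},\qquad I(\sigma)=\int_\R G(t-i\sigma)\tilde g(t,\sigma)\dx t,\qquad0\leq\sigma\leq2\theta.
\]
By~\eqref{Gbound} and Cauchy's estimates, $I$ is continuous on $[0,2\theta]$ and differentiable in the interior. An integration by parts gives
\[
I'(\sigma)=\int_\R G(t-i\sigma)(\partial_\sigma+i\partial_t)\tilde g\dx t=\frac{i(-i\sigma)^N}{N!}\int_\R G(t-i\sigma)g^{(N+1)}(t)\dx t=O(\theta^N).
\]
Together with~\eqref{Gdiff}, this yields
\[
\int_\R G(t)\big(g(t)-m(t-i\theta)\tilde g(t,2\theta)\big)\dx t=I(0)-I(2\theta)=O(\theta^{N+1}).
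\]
The expression in parentheses equals $f-\theta f_1$, where $f_1$ satisfies the same assumptions as $f$. Thus $\int Gf=\theta\int Gf_1+O(\theta^{N+1})$. After $N$ such steps we get $\int Gf=O(\theta^N)$.
\end{proof}

\subsubsection{Reduction to the Airy function}

\begin{proposition}\label{airy}
For $\theta_0$ small enough, there are real smooth functions $A_*$ and $s_*$ on $[0,\theta_0]\times[0,\frac\pi3]$, with $A_*$ nowhere zero, $s_*>0$ and $s_*(0,k)=Z_1(k)$, such that
\[
F(\theta,k)=\theta^{1/3}A_*(\theta,k)\,\Ai\Big(-\theta^{-2/3}\big(Z_0(k)+\theta s_*(\theta,k)\big)\Big)+O(\theta^\infty).
\]
\end{proposition}

\begin{proof}
\emph{Change of variable.} The function $\phi(\cdot,k)$ is odd. It decreases from $S$ to $-S$ on $[-p,p]$ and increases to $+\infty$ on $[p,+\infty)$. The cubic $T^3/3-Z_0T$ behaves in the same way, with $\sqrt{Z_0}$ in place of $p$. So there is a unique increasing homeomorphism $t\mapsto T(t,k)$ of $\R$ such that
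\[
\phi=\tfrac13T^3-Z_0T.
\]
It is odd, and $T(\pm p,k)=\pm\sqrt{Z_0}$.

We claim that $T$ is smooth, with $\partial_tT>0$, near the compact set $\{(t,k):m=1\}$, which does not contain $(0,0)$. Where $p>0$, this is the Morse lemma with a parameter. At $(0,\frac\pi3)$ we have $\partial_t\phi=\partial_t^2\phi=0$ and $\partial_t^3\phi=1$. Near such a point, the cubic normal form (\cite{CFU57}, \cite[Theorem 7.5.13]{Ho}) gives real smooth functions $\tilde T(t,k)$, $a_0(k)$, $a_1(k)$ with $\partial_t\tilde T>0$ and $\phi=\frac13\tilde T^3+a_1\tilde T+a_0$. For $k\leq\frac\pi3$, the critical values force $a_0=0$ and $a_1=-Z_0$. By monotonicity $\tilde T=T$, and the claim is proved.

Lemma~\ref{nonstat} allows us to insert in $F$ a cutoff function of $m$, equal to $1$ near $m=1$ and with small support. With~\eqref{WKB} we obtain
\[
F=\int_\R e^{i(T^3/3-Z_0T)/\theta}f(T;\theta,k)\dx T+O(\theta^\infty).
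\]
Here $f$ is smooth down to $\theta=0$, is supported in a fixed compact interval, and satisfies $f(-T)=\overline{f(T)}$. By~\eqref{ap},
\begin{equation}\label{fcrit}
f(\pm\sqrt{Z_0};0,k)=\tilde b(k)e^{\mp i\eta(k)},\qquad\tilde b(k)=\frac{b(k)}{\partial_tT(p,k)}\in\R\setminus\{0\}.
\end{equation}
This identity also shows that $\tilde b$ is continuous.

\emph{Expansion with a free parameter.} Let $s$ vary in a compact subinterval of $(0,+\infty)$ whose interior contains the range of $Z_1$. Set
\[
\zeta=Z_0+\theta s\geq0,\qquad\Phi=\tfrac13T^3-\zeta T,\qquad f_0=e^{isT}f,
\]
so that $F=\int e^{i\Phi/\theta}f_0\dx T+O(\theta^\infty)$. Fix a real even $\chi_1\in\mathcal C_c^\infty(\R)$ equal to $1$ near all the intervals $[-\sqrt\zeta,\sqrt\zeta]$. We define recursively
\begin{equation}\label{division}
f_j=(A_j+iB_jT)\chi_1+(T^2-\zeta)d_j,\qquad f_{j+1}=i\partial_Td_j,
\end{equation}
in the following way. Since $f_j(-T)=\overline{f_j(T)}$, we have $f_j=f_j^+(T^2)+iTf_j^-(T^2)$, where $f_j^\pm$ are real and smooth on $[0,+\infty)$, jointly with the parameters. We take $A_j=f_j^+(\zeta)$ and $B_j=f_j^-(\zeta)$. Where $\chi_1=1$, the function $d_j$ is then made of difference quotients of $f_j^\pm$. Hence it is smooth in all the variables, with fixed compact support, and $f_{j+1}$ has the same symmetry as $f_j$.

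An integration by parts gives $\int e^{i\Phi/\theta}(T^2-\zeta)d_j\dx T=\theta\int e^{i\Phi/\theta}f_{j+1}\dx T$. Put $x=\theta^{-2/3}\zeta$. The integral formula for $\Ai$ and the non-stationary phase lemma give
\[
\int_\R e^{i\Phi/\theta}(A_j+iB_jT)\chi_1\dx T=2\pi\theta^{1/3}A_j\Ai(-x)+2\pi\theta^{2/3}B_j\Ai'(-x)+O(\theta^\infty).
\]
By Borel's lemma there are real smooth functions $A\sim\sum\theta^jA_j$ and $B\sim\sum\theta^jB_j$ of $(\theta,k,s)$. Then, uniformly in $k$ and $s$,
\begin{equation}\label{AB}
F=2\pi\theta^{1/3}A\,\Ai(-x)+2\pi\theta^{2/3}B\,\Ai'(-x)+O(\theta^\infty).
\end{equation}

\emph{Choice of the parameter.} Let $\theta=0$. We evaluate~\eqref{division} for $j=0$ at $T=\pm\sqrt{Z_0}$, and use~\eqref{fcrit} and $\eta=Z_1\sqrt{Z_0}$. This gives
\[
A(0,k,s)=\tilde b\cos\big((s-Z_1)\sqrt{Z_0}\big),\qquad B(0,k,s)=\tilde b\,\frac{\sin\big((s-Z_1)\sqrt{Z_0}\big)}{\sqrt{Z_0}}
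\]
for $k<\frac\pi3$, and by continuity for $k=\frac\pi3$. At $s=Z_1(k)$ we thus have $B=0$ and $A=\partial_sB=\tilde b\neq0$. By the implicit function theorem and the compactness of $[0,\frac\pi3]$, the equation $B=0$ has a smooth solution $s_*(\theta,k)$ for small $\theta$, with $s_*(0,k)=Z_1(k)$. We insert it in~\eqref{AB} and set $A_*=2\pi A(\theta,k,s_*)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{quantization}}
It remains to absorb the error term of Proposition~\ref{airy}. Call a function on $(0,\theta_0]\times[0,\frac\pi3]$ \emph{tempered} if it is smooth and each of its derivatives is bounded by a power of $1/\theta$. If a tempered function $R$ is $O(\theta^\infty)$, then so are all its derivatives. Indeed, on $[\frac\theta2,\theta]\times[0,\frac\pi3]$ we can apply the inequality
\[
\|\partial R\|_\infty\leq C\big(\epsilon^{-1}\|R\|_\infty+\epsilon\|\partial^2R\|_\infty\big)
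\]
with $\epsilon$ a large power of $\theta$, and iterate. Such a function therefore extends smoothly by zero to $\theta=0$.

The derivatives of $\log\Gamma$ are polynomially bounded on $\Re z\geq\frac12$. So, for real $t$, each derivative of $G$ in $(\theta,k)$ is bounded by a power of $\langle t\rangle/\theta$. By Lemma~\ref{amplitude}, $F$ is tempered. With $\tilde Z=Z_0+\theta s_*$ and $x=\theta^{-2/3}\tilde Z\geq0$, Proposition~\ref{airy} now reads
\[
F=\theta^{1/3}A_*\big(\Ai(-x)+R\big),
\]
where $R$ is real, tempered and $O(\theta^\infty)$.

We use the modulus and the phase of the Airy functions~\cite[\S9.8]{DLMF}, in the form
\[
\Bi(-x)+i\Ai(-x)=M(x)e^{i\vartheta(x)},\qquad M>0,\qquad\vartheta'=\frac1{\pi M^2}.
\]
The phase $\vartheta$ is an increasing diffeomorphism from $\R$ onto $(0,+\infty)$, and
\begin{equation}\label{phase}
\vartheta(z_n)=n\pi,\qquad\vartheta(x)=\tfrac23x^{3/2}+\tfrac\pi4+O(x^{-3/2})\quad\text{as }x\to+\infty.
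\end{equation}
The functions $M$, $1/M$, $\vartheta$, the inverse of $\vartheta$, and all their derivatives are polynomially bounded at $+\infty$. For small $\theta$, define $Z(\theta,k)$ by
\[
\vartheta(\theta^{-2/3}Z)=\vartheta(x)+\arg\left(1+\frac{iRe^{-i\vartheta(x)}}{M(x)}\right),
\]
with the principal argument. Then $Z-\tilde Z$ is tempered and $O(\theta^\infty)$. Hence $Z$ is smooth down to $\theta=0$ and $Z=Z_0+\theta Z_1+O(\theta^2)$. By Lemma~\ref{action}, $\partial_kZ<0$ if $\theta_0$ is small.

By construction, $\vartheta(\theta^{-2/3}Z)$ is an argument of the non-zero number $\Bi(-x)+i(\Ai(-x)+R)$. So $F=0$ if and only if $\vartheta(\theta^{-2/3}Z)$ is a multiple of $\pi$, that is, $Z=z_n\theta^{2/3}$ for some $n\geq1$. For small $\theta$ we have $Z(\theta,\frac\pi3)<z_1\theta^{2/3}$, because $Z(\theta,\frac\pi3)=O(\theta)$. Thus~\eqref{rule} has a solution $k_n\in(0,\frac\pi3)$ exactly when $z_n\theta^{2/3}<Z(\theta,0)$. This solution is unique, and $k_1>k_2>\dots$ Since $\en$ is decreasing, Propositions~\ref{simple} and~\ref{jost} give the theorem.\qed

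\subsection{Number of bound states}
\paragraph{Proof of Theorem~\ref{number}}
By Theorem~\ref{quantization} and~\eqref{phase},
\[
\mathcal N(\theta,k)=\#\big\{n\geq1:z_n\theta^{2/3}<Z(\theta,k)\big\}=\Big\lceil\frac1\pi\vartheta\big(\theta^{-2/3}Z(\theta,k)\big)-1\Big\rceil.
\]
This is~\eqref{count} with $\pi\varrho=\vartheta(\theta^{-2/3}Z)-S/\theta-\eta-\frac\pi4$. If $S\leq\theta$, every term of $\varrho$ is bounded. If $S\geq\theta$, then $Z_0\geq\theta^{2/3}$, so that $Z$ is comparable to $Z_0$. Taylor's formula gives
\[
\frac2{3\theta}Z^{3/2}=\frac S\theta+\sqrt{Z_0}\,Z_1+O\Big(\frac\theta{\sqrt{Z_0}}\Big)=\frac S\theta+\eta+O\Big(\frac\theta S\Big),
\]
and the remainder in~\eqref{phase} is also $O(\theta/S)$. This proves the bound on $\varrho$.

Since $Z_0(0)>0$, the map $\theta\mapsto\theta Z(\theta,0)^{-3/2}$ is smooth with positive derivative on $[0,\theta_0]$, for $\theta_0$ small. Let $\Theta$ be its inverse, and put $\theta_n=\Theta(z_n^{-3/2})$ for large $n$. By Theorem~\ref{quantization}, for $\theta\leq\theta_0$ the eigenvalue $E_n(\theta)$ exists if and only if $\theta<\theta_n$. It does not exist for $\theta>\theta_0$, because $\mathcal N$ is non-increasing. The quantity $\frac23z_n^{3/2}=\pi(n-\frac14)+O(n^{-1})$ has a complete expansion in powers of $1/n$~\cite[\S9.9]{DLMF}, and therefore so does $\theta_n$. Finally,
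\[
\tfrac23z_n^{3/2}=\frac2{3\theta_n}Z(\theta_n,0)^{3/2}=\frac{S(0)}{\theta_n}+\eta(0)+O(\theta_n),
\]
which gives~\eqref{critical}.\qed

\subsection{Low lying spectrum}
\paragraph{Proof of Theorem~\ref{lowlying}}
As $\partial_kZ<0$, the rule~\eqref{rule} makes $E_n(\theta)$ a smooth function of $(\theta,z_n\theta^{2/3})$. Taylor's formula and $\theta=\arctan h$ give a complete expansion of $\lambda_n(h)$ in powers of $h^{1/3}$.

To compute the first terms, let $y=p(k_n)^2$ and $\varepsilon=2^{2/3}z_n\theta^{2/3}$. For $n\leq\mathcal N(\theta)$, the number $\varepsilon$ is bounded and $\theta\leq C\varepsilon^{3/2}$. Since $Z_0$ is comparable to $p^2$, we also have $y\leq C\varepsilon$. By Lemma~\ref{action}, equation~\eqref{rule} becomes
\[
y+2\theta(\gamma_1-\gamma_3y)=\varepsilon+O(\varepsilon^3),\qquad\text{so that}\qquad y=\varepsilon-2\gamma_1\theta+2\gamma_3\theta\varepsilon+O(\varepsilon^3).
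\]
Now $E_n=-1/\cosh^2p(k_n)=-1+y-\frac23y^2+O(y^3)$. Therefore
\[
E_n(\theta)=-1+\varepsilon-2\gamma_1\theta-\tfrac23\varepsilon^2+\big(2\gamma_3+\tfrac83\gamma_1\big)\theta\varepsilon+O(\varepsilon^3).
\]
Here $2\gamma_1=1+\frac2\pi$, $2\gamma_3+\frac83\gamma_1=\frac32+\frac{28}{9\pi}$ and $\varepsilon^3=O(n^2\theta^2)$. Replacing $\theta$ by $h$ and $E_n$ by $\lambda_n$ changes both sides by $O(h^2)$.\qed

\end{document}
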